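\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Wb}{\overline W}

\title{Maximal Prikry sequences without closure assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

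\begin{document}

\begin{abstract}
Suppose that no inner model has a Woodin cardinal, and that $\nu>\omega_2$ is a regular cardinal of the core model $K$ with $\cf(\nu)<|\nu|$. We prove that if some normal measure on $\nu$ is the last one to have a generating sequence, then it has a maximal Prikry sequence. Schimmerling and Zhang obtained this under further hypotheses on cardinal arithmetic or on the Mitchell order. We then extend maximality to longer sequences. If $\nu$ is a cardinal and $o^K(\nu)<\nu$, then every normal measure on $\nu$ in $K$ has a maximal Prikry set, and a forcing construction shows that this can fail when $o^K(\nu)=\nu$. We also give a negative answer to a question of Schimmerling and Zhang about covering by models $K[C]$.
\end{abstract}
\maketitle

\section{Introduction}

Dodd and Jensen \cite{DJ} showed that, below $0^\dagger$, a failure of covering for the minimal $L[U]$ is explained by one Prikry sequence, which almost contains all the others. Mitchell \cite{M1,M2} developed a theory of canonical witnesses to singularity below $o(\kappa)=\kappa^{++}$. Schimmerling and Zhang \cite{SZ} recently obtained maximal Prikry sequences below a Woodin cardinal, using the covering machinery of Mitchell and Schimmerling \cite{MS2}. We remove the side conditions from their theorems and determine, for singular cardinals, how far up the Mitchell order maximality persists.

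We assume throughout, except in Theorem~\ref{T:general} and Section~\ref{S:dich}, that there is no inner model with a Woodin cardinal. The core model is denoted by $K$, and cardinalities and cofinalities are those of $V$ unless marked otherwise. Our standing hypothesis is
\begin{equation}\tag{$*$}\label{H}
\nu>\omega_2,\qquad \nu\text{ is a regular cardinal of }K,\qquad \cf(\nu)<|\nu|.
\end{equation}
By \cite{MS2}, this implies that $\nu$ is measurable in $K$, and that $o^K(\nu)\geq\cf(\nu)$ if $\cf(\nu)>\omega$.

By a theorem of Steel and Schlutzenberg, the normal measures of $K$ lie on its extender sequence; see \cite[Chapter~1]{SZ}. We list those on $\alpha$ in the Mitchell order as $U(\alpha,r)$ for $r<o(\alpha)=o^K(\alpha)$, and we abbreviate $U(\nu,r)$ to $U_r$. For $r\leq o(\alpha)$ and a set of ordinals $A\in K$, put
\[
A\in u(\alpha,r)\iff
\begin{cases}
A\cap\alpha\in U(\alpha,r)&\text{if }r<o(\alpha),\\
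\alpha\in A&\text{if }r=o(\alpha).
\end{cases}
\]
For subsets of $\nu$, we write $C\subseteq^*A$, and say that $A$ \emph{almost contains} $C$, if $C\setminus A$ is bounded in $\nu$.

\begin{definition*}
Let $U$ be a normal measure on $\nu$ in an inner model. A \emph{Prikry set} for $U$ is a set $C\subseteq\nu$ such that $C\subseteq^*A$ for all $A\in U$. A \emph{Prikry sequence} is a cofinal Prikry set of order type $\omega$.

If $U\in K$, a pair $(c,g)$ \emph{generates} $U$ if $c$ is cofinal in $\nu$, $g(\alpha)\leq o(\alpha)$ for $\alpha\in c$, and each $A\in U$ belongs to $u(\alpha,g(\alpha))$ for all sufficiently large $\alpha\in c$. We then call $c$ a \emph{generating sequence} for $U$.

A Prikry set, Prikry sequence or generating sequence is \emph{maximal} if it almost contains every other one for the same measure.
\end{definition*}

Let $\beta$ be least such that $\beta=o(\nu)$ or $U_\beta$ has no generating sequence. The following statement collects Theorems 1.2, 1.4 and 7.1 of \cite{SZ}.

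\begin{theorem}[Schimmerling--Zhang]\label{T:SZ}
Assume \eqref{H} and one of the following.
\begin{enumerate}
\item $o(\nu)=1$ and $\lambda=0$.
\item $\beta=\lambda+1$, and $\chi^{\cf(\nu)}<|\nu|$ for every cardinal $\chi<|\nu|$.
\item $\beta=\lambda+1<\nu^+$, $\cf(\nu)^+<|\nu|$, and the set of $\alpha<\nu$ with $o(\alpha)=(\alpha^{++})^K$ is bounded.
\end{enumerate}
Then $\cf(\nu)=\omega$ and $U_\lambda$ has a maximal Prikry sequence.
\end{theorem}

Our first theorem says that only the condition on $\beta$ is needed. It covers all three cases, since we shall see that $\beta=1$ in the first.

\begin{theorem}\label{T:succ}
Assume \eqref{H}. If $\beta=\lambda+1$, then $\cf(\nu)=\omega$ and $U_\lambda$ has a maximal Prikry sequence.
\end{theorem}

The conclusion can fail when $\beta=\lambda+2$, as a Magidor sequence of order type $\omega^2$ shows. Maximality survives, however, if longer sequences are allowed. For Magidor extensions themselves, a maximality theorem was proved by Fuchs \cite{F}.

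\begin{theorem}\label{T:main}
Assume \eqref{H}, and suppose that $\lambda<\beta\leq\lambda+\tau$ with $\tau<|\nu|$. If $|\nu|=|\tau|^+$, suppose also that $\cf(|\tau|)>\omega$. Then $U_\lambda$ has a maximal generating sequence $C$ that is closed in $\nu$ and has order type at most $\omega^\tau$. For each $\xi\in[\lambda,\beta)$ there is $A\in U_\xi$ such that $C\cap A$ is a maximal Prikry set for $U_\xi$.
\end{theorem}

The condition on $\cf(|\tau|)$ is vacuous if $\nu$ is a cardinal or $\tau$ is countable. For cardinals we obtain the following form of the theorem, together with its optimality.

\begin{corollary}\label{C:card}
Let $\nu$ be a singular cardinal that is regular in $K$, with $o(\nu)<\nu$. Then every normal measure on $\nu$ in $K$ has a maximal Prikry set. Moreover, there is a club $C\subseteq\nu$ of order type at most $\omega^{o(\nu)}$ such that, for all $D\subseteq\nu$, we have $D\subseteq^*C$ if and only if $D$ is almost contained in every club of $\nu$ from $K$.
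\end{corollary}

\begin{theorem}\label{T:sharp}
Suppose that $V=K$ and $o(\nu)=\nu$. In some forcing extension, $\nu$ is a strong limit cardinal of cofinality $\omega$, and $U_0$ has Prikry sequences but has neither a maximal Prikry set nor a maximal generating sequence.
\end{theorem}

One part of the argument needs no anti-large-cardinal hypothesis. It gives an exact criterion, which by weak covering applies to every $U_\xi$ under \eqref{H}.

\begin{theorem}\label{T:general}
Let $M$ be an inner model of ZFC in which $U$ is a normal measure on $\nu$ and $2^\nu=\nu^+$. Suppose that $\cf((\nu^+)^M)\geq\omega_2$ and that $U$ has a Prikry sequence. Then $U$ has a maximal Prikry sequence if and only if it has no cofinal Prikry set of order type $\omega^2$.
\end{theorem}

Finally, suppose that $o(\nu)=1$ and $C$ is the maximal Prikry sequence. If the measurable cardinals of $K$ are bounded below $\nu$, then each $A\subseteq\nu$ with $|A|<|\nu|$ is covered by a set of $K[C]$ whose size there is less than $\nu$ \cite[Theorem~1.3]{SZ}. At the end of their Chapter~4, Schimmerling and Zhang ask whether some other canonical choice of $C\subseteq\nu$ restores this conclusion when the measurable cardinals are unbounded. A theorem of Gitik \cite{G1} shows that in general no choice does.

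\begin{theorem}\label{T:cover}
The following is consistent, relative to a measurable limit of cardinals $\alpha$ that are $(\alpha+\omega)$-strong. There is no inner model with a Woodin cardinal, $\nu$ is a strong limit cardinal of cofinality $\omega$, $o^K(\nu)=1$, and for every $C\subseteq\nu$ some countable subset of $\nu$ is contained in no $B\in K[C]$ with $|B|^{K[C]}<\nu$.
\end{theorem}

In \cite{SZ}, maximality is proved by showing that a part of the critical sequence of an elementary substructure belongs to that substructure. We separate the fine structure from the combinatorics instead. One substructure at a time suffices to show that the limit points of a generating sequence generate higher measures, so that $\beta$ bounds order types. A combinatorial argument in ZFC then turns a bound on order types into a maximal set.

Section~\ref{S:mech} extracts what we need from the covering machinery. Section~\ref{S:gen} bounds the order types of generating sequences, and Section~\ref{S:dich} contains the combinatorial argument and the proof of Theorem~\ref{T:general}. Theorems \ref{T:succ} and \ref{T:main} and Corollary~\ref{C:card} are proved in Section~\ref{S:proofs}, and Theorems \ref{T:sharp} and \ref{T:cover} in Section~\ref{S:ex}.

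\section{The Covering Mechanism}\label{S:mech}

\subsection{Preliminaries}
The papers \cite{MS2,SZ} work in the setting of \cite{St}, where $K$ has Mitchell--Steel indexing and its height is a measurable cardinal $\Omega>\nu$, and \cite{SZ} states the results for the core model of \cite{JS}. We follow the same convention. The cardinal $\Omega$ is needed only for the core model theory that we quote, and a reader who prefers may add its existence to the hypotheses of Theorems \ref{T:succ}, \ref{T:main} and~\ref{T:sharp} and Corollary~\ref{C:card}.

We use generic absoluteness of $K$, and weak covering \cite{MS1,JS}: if $\rho\geq\omega_2$ is a cardinal of $K$, then $\cf((\rho^+)^K)\geq|\rho|$. Fix $\nu$ satisfying \eqref{H}, and call a set \emph{small} if its size is less than $|\nu|$. Fix a regular $\Omega_0$ with $|\nu|^{++}<\Omega_0<\Omega$, and let $W$ be the soundness witness for $K|\Omega_0$ of \cite[Section~2.1]{SZ}. Thus $W$ is an iterable weasel, and $K|\Omega_0=W|\Omega_0\subseteq\Hull^W(\Gamma)$ for every thick class $\Gamma$.

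Pairs and finite sets of ordinals are coded by ordinals using the G\"odel pairing function. For sets of ordinals $y$ and $z$, put
\[
(y)_e=\{\gamma:\langle e,\gamma\rangle\in y\},\qquad
\Delta(y,z)=\{\gamma:\forall e<\gamma\ (\gamma\in(y)_e\leftrightarrow e\in z)\}.
\]
We call $(y)_e$ a \emph{section} of $y$. For $y,z\in K$ and $u=u(\alpha,r)$, normality gives
\begin{equation}\label{E:delta}
\Delta(y,z)\in u\iff\{e<\alpha:(y)_e\in u\}=z\cap\alpha.
\end{equation}
We say that $h$ represents $h(\alpha)$ modulo the principal ultrafilter $u(\alpha,o(\alpha))$. With this convention, the function $o$ represents $r$ modulo $u(\alpha,r)$ for every $r\leq o(\alpha)$. If $h\in K$ represents $r'<r$ modulo $u(\alpha,r)$, then coherence gives
\begin{equation}\label{E:coh}
A\in u(\alpha,r')\iff\{\gamma:h(\gamma)<o(\gamma)\text{ and }A\in u(\gamma,h(\gamma))\}\in u(\alpha,r).
\end{equation}

\subsection{The critical sequence}
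The next theorem states the results of \cite{MS2}, as corrected in \cite{SZ}, on which we rely.

\begin{theorem}\label{T:mach}
Every small subset of $H_{\Omega^+}$ is contained in a small $X\prec H_{\Omega^+}$ with $\nu,W\in X$, with $X\cap\nu$ cofinal in $\nu$, and with the following properties. Let $\pi$ be the inverse of the collapse of $X$, and put $\Wb=\pi^{-1}(W)$ and $\mu=\pi^{-1}(\nu)$. Let $\T$ be the tree on $W$ in the comparison with $\Wb$, with models $\M_\eta$, extenders $E_\eta$ and maps $i_{\eta\eta'}$.
\begin{enumerate}
\item There is a limit ordinal $\theta$ such that $\M=\M_\theta$ agrees with $\Wb$ below $\mu$ and contains $\Pow(\mu)\cap\Wb$. For $\eta<\theta$, the ordinal $\lh(E_\eta)$ is a cardinal of $\Wb$ less than $\mu$, and $\M_\eta$ agrees with $\Wb$ below it.
\item There is $\zeta<_\T\theta$ such that $[\zeta,\theta)_\T$ does not drop and, writing $\mu_\eta=\crit(i_{\eta\theta})$, the set $I=\{\eta\in[\zeta,\theta)_\T:i_{\eta\theta}(\mu_\eta)=\mu\}$ contains $\zeta$ and is cofinal in $\theta$.
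\item There are a premouse $\mathcal Q$ with the same subsets of $\mu$ as $\M$, a map $\Pi:\mathcal Q\to\mathcal S$ that agrees with $\pi$ on $\Wb|\mu$, an ordinal $\xi_0<\mu$ and a finite set $q$ such that one of the following holds for $R=\Pow(\mu)\cap\ran(i_{\zeta\theta})$.
\begin{enumerate}
\item $\mathcal S$ is a proper initial segment of $W$, $\Pi$ is an $n$-embedding for some $n<\omega$, and $R\subseteq\Hull^{\mathcal Q}_{n+1}(\xi_0\cup q)$.
\item $\Pi$ is elementary, and $\mathcal S=\Ult(W,G)$ for an extender $G\in W$. Its ultrapower map $j$ has critical point $\kappa<\nu$, with $j(\kappa)>\nu$ and $\Pi(q)\subseteq j(\kappa)$. For a thick class $\Gamma$ of common fixed points of $j$ and $\Pi$, we have $R\subseteq\Hull^{\mathcal Q}(\xi_0\cup q\cup\Gamma)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

These $X$ are the members of the family $\mathcal F$ of \cite[Section~2.1]{SZ}. Parts (1) and (2) are in that section and in \cite[Lemma~2.10]{SZ}. In (3), $\mathcal Q$ and $\mathcal S$ are the structures $\mathcal Q_\mu$ and $\mathcal S_\mu$, described by \cite[Lemmas 2.4--2.6]{SZ} and the remark after Lemma~2.4 there. If $\mathcal Q=\M$, the inclusion of $R$ in the hull expresses the soundness, or the definability property, of $\M_\zeta$ above $\mu_\zeta$. In the protomouse case one combines this with \cite[Lemma~A.1]{SZ}. That lemma is stated for a particular $X$, but its proof uses only that $X\in\mathcal F$.

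Fix $X$ as in the theorem. For $x\in\Pow(\mu)\cap\M$ put
\[
\widehat x=\bigcup_{\xi<\mu}\pi(x\cap\xi).
\]
Then $\widehat x=\Pi(x)\cap\nu$, and $\widehat x=\pi(x)$ if $x\in\Wb$. The operation commutes with $\Delta$, and it sends $(x)_e$ to $(\widehat x)_{\pi(e)}$.

We also need a standard description of the models on the branch. Let $\eta\in I$ and $\eta\leq_\T\eta'\leq_\T\theta$. Let $\delta$ be the supremum of the natural lengths of the extenders used on the branch between these nodes. Every subset of $i_{\eta\eta'}(\mu_\eta)$ in $\M_{\eta'}$ is $i_{\eta\eta'}(f)(a)$ for some $a\in[\delta]^{<\omega}$ and $f:[\mu_\eta]^{|a|}\to\Pow(\mu_\eta)$. This $f$ is coded in $\M_\eta$, because $\mu_\eta$ is below the projectum that corresponds to the degree of the branch. So the set has the form
\begin{equation}\label{E:rep}
(i_{\eta\eta'}(y))_e,\qquad\text{where }y\in\Pow(\mu_\eta)\cap\M_\eta\text{ and $e$ codes a finite subset of $\delta$}.
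\end{equation}
If $\eta'<\theta$, then $\delta\leq\mu_{\eta'}\leq i_{\eta\eta'}(\mu_\eta)$, so $e$ is fixed by $i_{\eta'\theta}$.

The following lemma extends the club construction of \cite[Lemma~3.4]{SZ} to arbitrary extenders and to subsets of $\mu$.

\begin{lemma}\label{L:cover}
We have $\widehat x\in K$ for all $x\in\Pow(\mu)\cap\M$. Moreover, $K$ contains a set $Z\subseteq\nu$ and a club $D\subseteq\nu$ with the following property. Every $\alpha\in D\cap X$ is $\pi(\mu_\eta)$ for some $\eta\in I$, and for each $x\in\Pow(\mu)\cap\ran(i_{\eta\theta})$ there is $e<\alpha$ with $\widehat x=(Z)_e$.
\end{lemma}

\begin{proof}
We first find $\mathcal H\in K$ of $K$-cardinality less than $\nu$ that contains $\widehat x$ for all $x\in R$. In case (3a), take the sets $y\cap\nu$ with $y\in\Hull^{\mathcal S}_{n+1}(\pi(\xi_0)\cup\Pi(q))$. In case (3b), take the sets $j(f)(a,\Pi(q))\cap\nu$, where $a\in[\pi(\xi_0)]^{<\omega}$ and $f\in W$ maps pairs of finite subsets of $\kappa$ to subsets of $\kappa$. If $x$ is given by a Skolem term $t$ with parameters $\vec\gamma$ from $\Gamma$, the required function is $f(b,b')=t^W(b,b',\vec\gamma)\cap\kappa$. In both cases $\mathcal H$ is computed in $W$, and it has size less than $\nu$ there because $\nu$ is inaccessible in $W$.

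By \eqref{E:rep}, each $\widehat x$ is a section of a member of $\mathcal H$, and so belongs to $K$. Choose $Z\in K$ whose sections include all sections of members of $\mathcal H$. Let $D$ be the club of $K$-cardinals $\alpha<\nu$ such that, for all $z\in\mathcal H$ and $e,b<\alpha$,
\begin{itemize}
\item $(z)_e=(Z)_{e'}$ for some $e'<\alpha$, and
\item each of $(z)_e$ and $((z)_e)_b$ is empty or has its minimum below $\alpha$.
\end{itemize}

Let $\alpha=\pi(\xi)\in D$. Let $\eta$ be the last node of $[\zeta,\theta)_\T$ such that all extenders used on the branch between $\zeta$ and $\eta$ have natural length at most $\xi$. By \eqref{E:rep}, the $i_{\eta\theta}$-image of any subset of $i_{\zeta\eta}(\mu_\zeta)$ in $\M_\eta$ is $(x)_e$ for some $x\in R$ and $e<\xi$. Applying this to singletons, and using the second clause in the definition of $D$, we see that $i_{\eta\theta}$ maps $i_{\zeta\eta}(\mu_\zeta)$ into $\xi$. Hence
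\[
\mu_\eta\leq i_{\zeta\eta}(\mu_\zeta)\leq\xi.
\]
Applying it to graphs of functions, we see that $\xi$ is closed under $i_{\eta\theta}(f)$ for every $f:\mu_\eta\to\mu_\eta$ in $\M_\eta$.

Suppose that $\mu_\eta<\xi$, and let $E$ be the extender applied to $\M_\eta$ on the branch. Its natural length exceeds $\xi$ by the choice of $\eta$, and the cardinal $\xi$ is closed under all the functions $i_E(f)$. Thus $E\res\xi$ is a superstrong extender. By the initial segment condition it belongs to the premouse whose top extender is $E$, which contradicts $1$-smallness. Therefore $\mu_\eta=i_{\zeta\eta}(\mu_\zeta)=\xi$ and $\eta\in I$. The last assertion follows from the first clause in the definition of $D$.
\end{proof}

\begin{corollary}\label{C:tight}
For every small $Y\subseteq K|\nu$, there are $Z\subseteq\nu$ and a club $D\subseteq\nu$ in $K$ such that, whenever $\alpha\in D\cap Y$ and $y\in\Pow(\alpha)\cap Y$, we have $y=(Z)_e\cap\alpha$ for some $e<\alpha$.
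\end{corollary}

\begin{proof}
Take $X\supseteq Y$, and let $\alpha=\pi(\mu_\eta)$. The models $\M_\eta$, $\M$ and $\Wb$ have the same subsets of $\mu_\eta$. So $x=i_{\eta\theta}(\pi^{-1}(y))$ is defined, and $\widehat x\cap\alpha=y$.
\end{proof}

\subsection{Measures on the critical points}
Let $\eta\in I$. If $\M_\eta$ has a top extender $F$ with $\crit(F)<\mu_\eta$, let $\N_\eta$ be the ultrapower of $\M_\eta|\crit(F)^+$ by $F$. Otherwise let $\N_\eta=\M_\eta$. The first case is included in order to allow $\mu_\eta$ to be the largest cardinal of $\M_\eta$.

Consider the total type I extenders with critical point $\mu_\eta$ on the $\N_\eta$-sequence, including a possible top extender. List their normal measures in order of index as $U^\eta(0),U^\eta(1),\dots$. By coherence, the ultrapower by $U^\eta(r)$ has exactly the first $r$ of these measures on its sequence. In particular, the list has no repetitions and satisfies the analogue of \eqref{E:coh}.

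For $\eta<\eta'$ in $I$, the map $i_{\eta\eta'}$ induces a $\Sigma_1$-elementary map from $\N_\eta$ to $\N_{\eta'}$ with the same action on subsets of $\mu_\eta$. In the first case this is the map given by the Shift Lemma of \cite{MSt}. Consequently,
\begin{equation}\label{E:push}
\text{each $i_{\eta\eta'}[U^\eta(r)]$ is contained in some $U^{\eta'}(r')$.}
\end{equation}
The next lemma is a version of \cite[Lemma~6.3]{SZ}.

\begin{lemma}\label{L:list}
Let $\eta\in I$ and $s=o^{\Wb}(\mu_\eta)$. For $r<s$, the measure $U^\eta(r)$ is the $r$th normal measure of $\Wb$ on $\mu_\eta$. If $s<(\mu_\eta^{++})^{\Wb}$, then $U^\eta(s)$ exists, and its extender is the one applied to $\M_\eta$ on the branch to $\theta$.
\end{lemma}

\begin{proof}
Write $\kappa=\mu_\eta$, and compute $\kappa^+$ and $\kappa^{++}$ in $\Wb$. If $\lh(E_\eta)>\kappa^+$, put $\eta^*=\eta$. Then $\kappa$ is not the largest cardinal of $\M_\eta$, so $\M_\eta$ and $\N_\eta$ have the same list of measures on $\kappa$. Otherwise $\lh(E_\eta)=\kappa^+$, and the level of $\M_\eta$ with top extender $E_\eta$ projects to $\kappa$. Since the branch does not drop, this level is $\M_\eta$ itself, and $\crit(E_\eta)<\kappa$. In this case put $\eta^*=\eta+1$. In either case $\M_{\eta^*}$ has the same list as $\N_\eta$, and it agrees with $\Wb$ below $\lh(E_{\eta^*})\geq\kappa^{++}$. This proves the first assertion.

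Let $E=E_\gamma$ be the extender applied to $\M_\eta$ on the branch, so $\gamma\geq\eta^*$. If $E$ has type I, then $\lh(E)=\kappa^{++}$. Hence $\gamma=\eta^*$, and $E$ comes next on the list after the measures of $\Wb$.

Suppose that $E$ does not have type I. By the initial segment condition, its normal measure $w$ is indexed below $\lh(E)$, so $w=U^\eta(r)$ for some $r<s$. The factor map $k:\Ult(\M_\eta,w)\to\Ult(\M_\eta,E)$ sends $r$ to $s$. It is the identity below $(\kappa^{++})^{\Ult(\M_\eta,w)}$, and this ordinal is at least $r$. So $r$ equals this ordinal, and $s=k(r)=\kappa^{++}$.
\end{proof}

\subsection{Absorbing ultrafilters}
We need a form of the absorption argument of \cite[Section~5]{MS2} that does not mention $X$. The reduction to countable structures is as in \cite{St} and \cite[Section~2]{SS}.

\begin{lemma}\label{L:absorb}
Let $\rho$ be a cardinal of $K$ with $\omega_2\leq\rho\leq\nu$. Let $U$ be an ultrafilter on $\Pow(\rho)\cap K$ that contains all final segments of $\rho$. Suppose that, for every $y\in\Pow(\rho)\cap K$, the set $z=\{e<\rho:(y)_e\in U\}$ belongs to $K$ and $\Delta(y,z)\cap\rho\in U$. Then $U$ is a normal measure in $K$.
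\end{lemma}

\begin{proof}
The hypothesis says that $U$ is normal and weakly amenable over $K$, and hence over $W$. We first show that $N=\Ult(W,U)$ is wellfounded and iterable.

Because there is no inner model with a Woodin cardinal, the correct branch of a tree $\mathcal U$ on a premouse without Woodin cardinals is determined by a $Q$-structure that is a level of $L[\M(\mathcal U)]$. This has two standard consequences \cite[\S\S2 and 6]{St}. A failure of iterability for $N$ reflects to a countable elementary substructure of $N|\gamma$, for some successor cardinal $\gamma$ of $N$. Also, for countable premice with the theory of such a level, failure of iterability is a $\Sigma^1_2$ property of the code.

So suppose that $N$ is illfounded or not iterable. Then there are a successor cardinal $\gamma>\Omega_0$ of $W$, a countable structure $(P,\bar U)$, and an elementary map $k:(P,\bar U)\to(W|\gamma,U)$ such that $\Ult(P,\bar U)$ is illfounded or not iterable. By weak covering, the countably many members of $k[\bar U]$ are sections of a single set in $K$. By weak amenability, there is $u\in W$ with $k[\bar U]\subseteq u\subseteq U$.

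In $W$, form the tree of attempts to build the following objects:
\begin{itemize}
\item a countable $P'$ and an elementary map $k':P'\to W|\gamma$ with $\rho$ in its range;
\item an ultrafilter $U'$ on the subsets of $k'^{-1}(\rho)$ in $P'$, with $k'[U']\subseteq u$;
\item a branch of the Shoenfield tree on $\omega\times\omega_1^V$ witnessing that $\Ult(P',U')$ is illfounded or not iterable.
\end{itemize}
The tree has a branch in $V$, and hence one in $W$. For the latter branch, $k'[U']$ is a subset of $U$ that is countable in $W$. So there is $\xi\in\bigcap k'[U']$. The map $[f]\mapsto k'(f)(\xi)$ embeds $\Ult(P',U')$ elementarily into the iterable premouse $W|\gamma$, which is a contradiction.

Now compare $W$ with $N$. Since $\Omega$ is thick in both, the comparison gives maps $j:W\to Q$ and $k:N\to Q$ into a common weasel. The maps $j$ and $k\circ i_U$ agree on a thick class, and therefore on $W|\Omega_0$. If $\kappa=\crit(k)\leq\rho$, then $\crit(j)=\kappa$, and $j(A)\cap k(\kappa)=k(A)$ for all $A\in\Pow(\kappa)\cap W$. The first extenders used on the two main branches would then be compatible, which cannot happen in a comparison. So $k$ fixes all ordinals up to and including $\rho$. Hence $\crit(j)=\rho$, and $U=\{A:\rho\in j(A)\}$. Thus $U$ is a component measure of the first extender used in $j$. That extender is close to $W$ by \cite[Lemma~6.1.5]{MSt}, so $U\in W$. Therefore $U\in K$.
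\end{proof}

\section{Generating Sequences and the Mitchell Order}\label{S:gen}

We continue to assume \eqref{H}. A cofinal subset of a generating sequence is again a generating sequence, so we may usually restrict attention to small ones. Every generating sequence is almost contained in each club of $\nu$ from $K$, and so is its closure.

\begin{lemma}\label{L:crit}
Let $\rho$ be a cardinal of $K$ with $\omega_2\leq\rho\leq\nu$. Let $c$ be cofinal in $\rho$, and suppose that $g(\alpha)\leq o(\alpha)$ for $\alpha\in c$. Then $(c,g)$ generates a normal measure of $K$ on $\rho$ if and only if, for every $y\in\Pow(\rho)\cap K$, there is $z\in K$ such that $\Delta(y,z)\in u(\alpha,g(\alpha))$ for all large $\alpha\in c$.
\end{lemma}

\begin{proof}
If $(c,g)$ generates $U$, take $z=\{e:(y)_e\in U\}$. For the converse, let $U$ consist of the sets in $\Pow(\rho)\cap K$ that belong to $u(\alpha,g(\alpha))$ for all large $\alpha\in c$. By \eqref{E:delta}, $U$ is an ultrafilter satisfying the hypothesis of Lemma~\ref{L:absorb}.
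\end{proof}

\begin{lemma}\label{L:down}
If $\lambda<\xi$, every generating sequence for $U_\xi$ has a tail that is a generating sequence for $U_\lambda$. Hence $U_\xi$ has a generating sequence exactly when $\xi<\beta$.
\end{lemma}

\begin{proof}
Let $(c,g)$ generate $U_\xi$, and let $h\in K$ represent $\lambda$ modulo $U_\xi$. For large $\alpha\in c$, the function $h$ represents some $g_1(\alpha)<g(\alpha)$ modulo $u(\alpha,g(\alpha))$. By \eqref{E:coh}, applied at $\nu$ and at $\alpha$, this tail of $c$ generates $U_\lambda$ via $g_1$.
\end{proof}

\begin{lemma}\label{L:reflect}
Suppose that $c$ is small and $(c,g)$ generates $U_\lambda$. For all sufficiently large limit points $\rho<\nu$ of $c$, the pair $(c\cap\rho,g)$ generates a normal measure $U(\rho,g'(\rho))$ of $K$. If these points are cofinal in $\nu$, then they generate $U_\lambda$ via $g'$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails for cofinally many $\rho$. For each large such $\rho$, choose $y_\rho\subseteq\rho$ in $K$ violating the criterion of Lemma~\ref{L:crit}. Corollary~\ref{C:tight} gives $Z\in K$ such that, for all large such $\rho$, we have $y_\rho=(Z)_{e_\rho}\cap\rho$ with $e_\rho<\rho$.

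Define $y\in K$ by $(y)_{\langle e,b\rangle}=((Z)_e)_b$, and put $z=\{e:(y)_e\in U_\lambda\}$. Every $\alpha\in c$ above some fixed $\delta<\nu$ is a cardinal of $K$ and satisfies $\Delta(y,z)\in u(\alpha,g(\alpha))$. Take $\rho>\delta$ as above, and $\alpha\in c\cap\rho$ above $\delta$ and $e_\rho$. By \eqref{E:delta}, for all $b<\alpha$,
\[
(y_\rho)_b\in u(\alpha,g(\alpha))\iff b\in(z)_{e_\rho}.
\]
So $y_\rho$ satisfies the criterion after all, with witness $(z)_{e_\rho}$.

For the second assertion, suppose that $A\in u(\alpha,g(\alpha))$ for all $\alpha\in c$ above $\gamma$. Then $A\cap\rho\in U(\rho,g'(\rho))$ for all large limit points $\rho>\gamma$.
\end{proof}

The next lemma is the main step of this section.

\begin{lemma}\label{L:raise}
Suppose that $c$ is small and $(c,g)$ generates $U_\lambda$. Let $0<\tau<\nu$, and suppose that $g(\alpha)+\tau\leq o(\alpha)$ for all $\alpha\in c$. Then $\lambda+\tau<o(\nu)$, and $(c,g+\tau)$ generates $U_{\lambda+\tau}$.
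\end{lemma}

\begin{proof}
Choose $X\supseteq c\cup\{c,g,\tau\}$ as in Theorem~\ref{T:mach}, and $Z,D$ as in Lemma~\ref{L:cover}. By \eqref{E:delta}, after discarding a bounded part of $c$ we may assume that every $\alpha\in c$ lies in $D$, exceeds $\tau$, and satisfies
\begin{equation}\label{E:Z}
(Z)_e\in u(\alpha,g(\alpha))\iff(Z)_e\in U_\lambda\qquad(e<\alpha).
\end{equation}
Write $c=\{\alpha_\eta:\eta\in J\}$, where $J\subseteq I$ and $\alpha_\eta=\pi(\mu_\eta)$. Put $\bar\tau=\pi^{-1}(\tau)$ and $r_\eta=\pi^{-1}(g(\alpha_\eta))$.

We have $r_\eta<r_\eta+\bar\tau\leq o^{\Wb}(\mu_\eta)$, and $r_\eta+\bar\tau<(\mu_\eta^{++})^{\Wb}$. By Lemma~\ref{L:list}, the measures
\[
v_\eta=U^\eta(r_\eta),\qquad w_\eta=U^\eta(r_\eta+\bar\tau)
\]
exist. Moreover, for $y\in\Pow(\mu_\eta)\cap\M_\eta$ and $x=i_{\eta\theta}(y)$,
\begin{align}
y\in v_\eta&\iff\widehat x\in u(\alpha_\eta,g(\alpha_\eta)),\label{E:v}\\
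y\in w_\eta&\iff\widehat x\in u(\alpha_\eta,g(\alpha_\eta)+\tau).\label{E:w}
\end{align}
When the ultrafilter on the right is nonprincipal, this holds because $\widehat x\cap\alpha_\eta=\pi(y)$. When it is principal, $w_\eta$ is the measure used on the branch, and both sides of \eqref{E:w} say that $\mu_\eta\in x$.

Fix $\eta<\eta'$ in $J$, and write $i=i_{\eta\eta'}$. By Lemma~\ref{L:cover}, \eqref{E:Z} and \eqref{E:v}, we have $y\in v_\eta$ if and only if $\widehat x\in U_\lambda$. The same holds at $\eta'$, so $i[v_\eta]\subseteq v_{\eta'}$.

No other measure on the list at $\eta'$ contains $i[v_\eta]$. Indeed, by \eqref{E:rep} every subset of $\mu_{\eta'}$ in $\M_{\eta'}$ has the form $(i(y))_e$ with $e<\mu_{\eta'}$. Let $z=\{e:(y)_e\in v_\eta\}$. A measure containing $i[v_\eta]$ contains $\Delta(i(y),i(z))\cap\mu_{\eta'}$, so it contains $(i(y))_e$ exactly when $e\in i(z)$.

We next show that
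\begin{equation}\label{E:thread}
i[w_\eta]\subseteq w_{\eta'}.
\end{equation}
By \eqref{E:push}, some measure $w$ on the list at $\eta'$ contains $i[w_\eta]$. Let $h:\mu_\eta\to\mu_\eta$ represent $r_\eta$ modulo $w_\eta$. Then $w_\eta$ contains the set
\[
S=\{\gamma<\mu_\eta:o^{\Wb}(\gamma)=h(\gamma)+\bar\tau\}.
\]
For each $y\in v_\eta$, it also contains the set of $\gamma\in S$ such that $y\cap\gamma$ belongs to the $h(\gamma)$th measure of $\Wb$ on $\gamma$. Let $i(h)$ represent $r'$ modulo $w$. Applying $i$ to these sets shows that $w=U^{\eta'}(r'+\bar\tau)$ and $i[v_\eta]\subseteq U^{\eta'}(r')$. By the previous paragraph, $r'=r_{\eta'}$. This proves \eqref{E:thread}, and shows that $i(h)$ represents $r_{\eta'}$ modulo $w_{\eta'}$.

We can now verify the criterion of Lemma~\ref{L:crit} for $(c,g+\tau)$. By elementarity, it suffices to consider $y\in\Pow(\nu)\cap K\cap X$. Choose $\eta\in J$ and $y_0$ with $\pi^{-1}(y)=i_{\eta\theta}(y_0)$. The set $z_0=\{e:(y_0)_e\in w_\eta\}$ belongs to $\M_\eta$, and $\Delta(y_0,z_0)\cap\mu_\eta\in w_\eta$. Put $z=\widehat{i_{\eta\theta}(z_0)}$, which belongs to $K$. By \eqref{E:thread} and \eqref{E:w}, we have $\Delta(y,z)\in u(\alpha,g(\alpha)+\tau)$ for all $\alpha\in c\setminus\alpha_\eta$. So $(c,g+\tau)$ generates a normal measure $U^*$ of $K$.

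It remains to compute the order of $U^*$. Take $\eta$ and $h$ as in the proof of \eqref{E:thread}, and let $H\in K$ be the function obtained by applying the hat operation to the graph of $i_{\eta\theta}(h)$. For $\eta'>\eta$ in $J$ and $\alpha=\alpha_{\eta'}$, the function $H$ represents $g(\alpha)$ modulo $u(\alpha,g(\alpha)+\tau)$. In the nonprincipal case this follows by applying $\pi$. In the principal case $i_{\eta\theta}(h)(\mu_{\eta'})=r_{\eta'}$, because the branch uses $w_{\eta'}$ and its later critical points exceed $r_{\eta'}$.

Thus $\{\gamma:o(\gamma)=H(\gamma)+\tau\}\in U^*$, so $U^*=U_{r+\tau}$, where $H$ represents $r$ modulo $U^*$. By \eqref{E:coh}, applied at $\nu$ and at the points of $c$, the pair $(c,g)$ generates $U_r$. Hence $r=\lambda$.
\end{proof}

\begin{lemma}\label{L:zero}
Let $c\subseteq\nu$ be small, cofinal, and almost contained in every club of $\nu$ from $K$. Then $c$ generates $U_0$ via the constant function $0$.
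\end{lemma}

\begin{proof}
Choose $X\supseteq c\cup\{c\}$ and define $J$ as in the last proof. By Lemma~\ref{L:list}, $w_\eta=U^\eta(0)$ exists for $\eta\in J$, and it satisfies \eqref{E:w} with $u(\alpha_\eta,0)$ on the right. It is the only measure on its list that concentrates on ordinals of order $0$, so \eqref{E:push} gives \eqref{E:thread}. As before, the criterion of Lemma~\ref{L:crit} follows. The resulting measure concentrates on ordinals of order $0$, so it is $U_0$.
\end{proof}

\begin{lemma}\label{L:type}
Suppose that $\lambda<\beta\leq\lambda+\tau$ with $\tau<\nu$. If $c$ is a small generating sequence for $U_\lambda$, then some tail of its closure in $\nu$ has order type at most $\omega^\tau$.
\end{lemma}

\begin{proof}
Choose $\delta<\nu$ above $\omega_2$, $|c|^+$ and $\tau$, such that the function $g'$ of Lemma~\ref{L:reflect} is defined at all limit points of $c$ in $(\delta,\nu)$. Let $L_1$ be the set of these points. Let $L_{t+1}$ be the set of limit points of $L_t$ below $\nu$, and take intersections at limit stages. Each $\rho\in L_1$ satisfies \eqref{H} in place of $\nu$, and $|L_1|<|\rho|$.

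We show by induction on $t\in[1,\tau]$ that $g'(\rho)+t\leq o(\rho)$ for all $\rho\in L_t$. This is clear for $t=1$ and at limit stages. If $\rho\in L_{t+1}$, then $(L_t\cap\rho,g')$ generates $U(\rho,g'(\rho))$, as in Lemma~\ref{L:reflect}. Lemma~\ref{L:raise} at $\rho$ gives $g'(\rho)+t<o(\rho)$, as required.

If $L_\tau$ were cofinal in $\nu$, then $U_{\lambda+\tau}$ would exist and have a generating sequence, by Lemma~\ref{L:raise}. This contradicts Lemma~\ref{L:down}. So $L_\tau$ is bounded. Above $\delta$ and this bound, the closure of $c$ has no $\omega^\tau$th element, since such an element would lie in $L_\tau$.
\end{proof}

\section{Maximality over Arbitrary Inner Models}\label{S:dich}

In this section $M$ is any inner model of ZFC, $\nu$ is a regular uncountable cardinal of $M$ with $\cf(\nu)<\nu$, and $M\models2^\nu=\nu^+$. Put $\sigma=(\nu^+)^M$. Let $U$ be a normal measure on $\nu$ in $M$, or the club filter of $M$ on $\nu$. Using diagonal intersections, fix in $M$ a $\subseteq^*$-decreasing sequence $\langle A_\zeta:\zeta<\sigma\rangle$ in $U$ such that every member of $U$ almost contains some $A_\zeta$.

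The first two lemmas use the method of Gitik \cite{G2}, D\v zamonja and Shelah \cite{DS}, and Magidor and Sinapova \cite{MaS}. Sequences as in Lemma~\ref{L:pseudo} are the pseudo-Prikry sequences studied in those papers, and we include the short proof of their existence.

\begin{lemma}\label{L:unif}
Let $\chi$ be a regular cardinal with $\cf(\nu)<\chi<\cf(\sigma)$, and let $S\subseteq\sigma$ have order type $\chi$. There are $\delta<\nu$ and a cofinal $S'\subseteq S$ such that $A_{\zeta'}\setminus\delta\subseteq A_\zeta$ whenever $\zeta<\zeta'$ are in $S'$.
\end{lemma}

\begin{proof}
Since $\chi\neq\cf(\nu)$, the $M$-cofinality of $\sup S$ is less than $\nu$. Let $T\in M$ be cofinal in $\sup S$ of order type less than $\nu$. By the regularity of $\nu$ in $M$, a single bound witnesses $A_{\zeta'}\subseteq^*A_\zeta$ for all $\zeta<\zeta'$ in $T$. Thin out $S$ and choose $\zeta^-<\zeta<\zeta^+$ for each $\zeta\in S$, with $\zeta^\pm\in T$ and with the intervals $[\zeta^-,\zeta^+]$ pairwise disjoint. Since $\chi>\cf(\nu)$, a single bound witnesses $A_{\zeta^+}\subseteq^*A_\zeta\subseteq^*A_{\zeta^-}$ for $\chi$ many $\zeta\in S$. Let $\delta$ be the larger of the two bounds.
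\end{proof}

\begin{lemma}\label{L:pseudo}
If $\cf(\nu)^+<\cf(\sigma)$, then some cofinal subset of $\nu$ of size $\cf(\nu)$ is almost contained in every club of $\nu$ from $M$.
\end{lemma}

\begin{proof}
Let $U$ be the club filter, and take the $A_\zeta$ to be clubs. Fix a cofinal $a\subseteq\nu$ of order type $\cf(\nu)$, and put $p_\zeta(\alpha)=\sup(A_\zeta\cap\alpha)$ for $\alpha\in a$. These functions decrease modulo bounded sets as $\zeta$ increases. If they do not stabilize, choose $\cf(\nu)^+$ many that are pairwise different modulo bounded sets, and apply Lemma~\ref{L:unif}. For each $\alpha$, the ordinal $\max(p_\zeta(\alpha),\delta)$ is nonincreasing in $\zeta\in S'$. So these ordinals are constant from some $\zeta\in S'$ on, simultaneously for all $\alpha\in a$, which is a contradiction. The range of the eventual value of $p_\zeta$ is as required.
\end{proof}

To treat Prikry sets and generating sequences together, call $u$ a \emph{test} of height $\hgt(u)<\nu$ if $u$ is a filter on $\Pow(\nu)\cap M$ containing $\nu\setminus\delta$ for all $\delta<\hgt(u)$. The principal ultrafilter at $\alpha$ is a test of height $\alpha$, and so is each $u(\alpha,r)$ when $M=K$. For a set $B$ of tests, put $B[A]=\{u\in B:A\in u\}$. We say that $B$ \emph{approaches} $U$ if, for every $A\in U$, the heights of the tests in $B\setminus B[A]$ are bounded in $\nu$.

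For the next two lemmas, fix a cardinal $\kappa$ such that
\begin{equation}\label{E:kappa}
\cf(\nu)<\kappa<\cf(\sigma)\qquad\text{and}\qquad\cf(\kappa)\neq\cf(\nu).
\end{equation}

\begin{lemma}\label{L:stab}
If $B$ is a set of at most $\kappa$ tests, then $B[A]$ approaches $U$ for some $A\in U$.
\end{lemma}

\begin{proof}
First suppose that $|B|<\kappa$, and put $\chi=(|B|+\cf(\nu))^+$. If no $B[A_\zeta]$ approaches $U$, there is $S\subseteq\sigma$ of order type $\chi$ such that $B[A_\zeta]\setminus B[A_{\zeta'}]$ has unbounded heights whenever $\zeta<\zeta'$ are in $S$. Take $S'$ and $\delta$ from Lemma~\ref{L:unif}. The sets $\{u\in B[A_\zeta]:\hgt(u)>\delta\}$, for $\zeta\in S'$, strictly decrease. This is impossible, since $\chi>|B|$.

If $|B|=\kappa$, write $B$ as an increasing union of $\cf(\kappa)$ smaller sets $B_i$. Since $\kappa<\cf(\sigma)$, there is one $\zeta$ such that every $B_i[A_\zeta]$ approaches $U$. Since $\cf(\kappa)\neq\cf(\nu)$, any subset of $B$ with unbounded heights meets some $B_i$ in a set with unbounded heights. So $B[A_\zeta]$ approaches $U$.
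\end{proof}

\begin{lemma}\label{L:max}
Let $\mathcal B$ be a family of tests, and let $\vartheta<\kappa^+$. Suppose that whenever $B\subseteq\mathcal B$ approaches $U$ and $|B|\leq\kappa$, there is $\delta<\nu$ with $\otp(\hgt[B]\setminus\delta)\leq\vartheta$. Then some $B^*\subseteq\mathcal B$ of size at most $\kappa$ approaches $U$ and satisfies $\hgt[B]\subseteq^*\hgt[B^*]$ for every $B\subseteq\mathcal B$ that approaches $U$.
\end{lemma}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[(\dag)] There is no sequence of $\kappa^+$ functions, each from a cofinal subset of $\cf(\nu)$ into $\vartheta+1$, such that any $\kappa$ of them can be made pairwise disjoint by removing a bounded part from each.
\end{itemize}
To see this, write $\cf(\nu)\times(\vartheta+1)$ as an increasing union of $\cf(\kappa)$ sets of size less than $\kappa$. By \eqref{E:kappa}, each function has an unbounded part inside one of these sets. So a single set of size less than $\kappa$ would have $\kappa$ pairwise disjoint nonempty subsets.

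Suppose that the lemma fails. We build an increasing sequence $\langle B_j:j<\kappa^+\rangle$ of subsets of $\mathcal B$ of size at most $\kappa$, taking unions at limits. Given $B_j$, use Lemma~\ref{L:stab} to choose $A^j\in U$ such that $B_j[A^j]$ approaches $U$, and put $P_j=\hgt[B_j[A^j]]$. Since $B_j[A^j]$ cannot serve as $B^*$, some set of $\cf(\nu)$ tests from $\mathcal B$ approaches $U$ and has unbounded heights, all outside $P_j$. Add these tests to $B_j$ to obtain $B_{j+1}$. Then $P_{j+1}\setminus P_j$ is cofinal in $\nu$.

For $j\leq l<\kappa^+$, put $P^l_j=\hgt[B_j[A^l]]$. Both $B_j[A^l]$ and $B_j[A^j]$ approach $U$, so $P^l_j$ differs from $P_j$ by a bounded set. For fixed $l$, the sets $P^l_j$ increase with $j$ under true inclusion.

Partition $\nu$ into consecutive bounded intervals $K_n$ for $n<\cf(\nu)$. For each $i<\kappa^+$, choose $c_i(n)\in K_n\cap(P_{i+1}\setminus P_i)$ for all $n$ for which this is possible, and put
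\[
t_{ij}(n)=\otp(P_j\cap K_n\cap c_i(n)).
\]
By hypothesis, $t_{ij}(n)\leq\vartheta$ for all large $n$. If we fix $l$ and use $P^l_j$ in place of $P_j$ for $j\leq l$, then each $t_{ij}$ changes on a bounded set, and $t_{ij}(n)$ becomes nondecreasing in $j$.

For each $i$, the functions $t_{ij}$ stabilize modulo bounded sets as $j$ increases. Otherwise we could choose $\kappa^+$ pairwise disjoint intervals $[j,j']$ such that $t_{ij}(n)<t_{ij'}(n)$ for cofinally many $n$. By the last paragraph, the restrictions of the functions $t_{ij}$ to these sets of $n$ would contradict (\dag). Let $t_i$ be the eventual value.

Given $\kappa$ many indices $i$, choose $l$ above them such that each of their $t_i$ agrees with $t_{il}$ modulo a bounded set. For each such $i$ and all large $n$ in the domain of $c_i$, we have $c_i(n)\in P^l_{i+1}\setminus P^l_i$, and $t_i(n)$ is the position of $c_i(n)$ in $P^l_l\cap K_n$. The sets $P^l_{i+1}\setminus P^l_i$ are pairwise disjoint subsets of $P^l_l$. So these functions $t_i$ have pairwise disjoint tails, again contradicting (\dag).
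\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
A cofinal Prikry set of order type $\omega^2$ has a cofinal part outside any given Prikry sequence, so no Prikry sequence is maximal. Suppose that there is no such set. Then the limit points of every Prikry set are bounded in $\nu$, so every cofinal Prikry set has a tail of order type $\omega$. Apply Lemma~\ref{L:max} to the principal ultrafilters, with $\kappa=\omega_1$ and $\vartheta=\omega$. It gives a maximal Prikry set, and a tail of this set is a maximal Prikry sequence.
\end{proof}

\section{Maximal Sequences without Closure Assumptions}\label{S:proofs}

We return to $K$, and the tests are now the ultrafilters $u(\alpha,r)$ with $\alpha<\nu$. The generating sequences for a measure are exactly the cofinal sets $\hgt[B]$ such that $B$ approaches it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:type} gives $\cf(\nu)\leq|\tau|+\aleph_0$. Put $\kappa=(|\tau|+\aleph_0)^+$ if this cardinal is less than $|\nu|$, and $\kappa=|\tau|$ otherwise. In the second case $|\nu|=\kappa^+$ and $\cf(\kappa)>\omega$. In both cases $\cf(\nu)\leq\kappa<|\nu|\leq\cf((\nu^+)^K)$. We prove two statements.
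\begin{enumerate}
\item[(i)] If $\xi<\beta$ and $B$ is a set of at most $\kappa$ tests, then $B[A]$ approaches $U_\xi$ for some $A\in U_\xi$.
\item[(ii)] $U_\lambda$ has a maximal generating sequence of size at most $\kappa$.
\end{enumerate}

These imply the theorem. By Lemmas \ref{L:reflect} and~\ref{L:type}, a tail $C$ of the closure of the sequence in (ii) is a maximal generating sequence of order type at most $\omega^\tau$. Let $\xi\in[\lambda,\beta)$. By (i), applied to the principal ultrafilters at the points of $C$, there is $A\in U_\xi$ such that $C\cap A$ is a Prikry set for $U_\xi$. Any cofinal Prikry set for $U_\xi$ is a generating sequence for $U_\xi$. By Lemma~\ref{L:down} it is almost contained in $C$, and hence in $C\cap A$.

\subsection*{Case 1} Suppose that $\cf(\kappa)\neq\cf(\nu)$. Then \eqref{E:kappa} holds, and (i) is Lemma~\ref{L:stab}. By Lemma~\ref{L:type}, the hypothesis of Lemma~\ref{L:max} holds for $U_\lambda$ with $\vartheta=\omega^\tau$. This gives (ii).

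\subsection*{Case 2} Suppose that $\cf(\kappa)=\cf(\nu)$. Then $\kappa=|\tau|$, $|\nu|=\kappa^+$ and $\cf(\nu)>\omega$. Given $\xi<\beta$, let $(c,g)$ generate $U_\xi$, with $\otp(c)=\cf(\nu)$. Let $L$ be the set of limit points $\rho>\kappa^+$ of $c$ that have cofinality $\omega$ and are large enough for Lemma~\ref{L:reflect}. Write $U^\rho=U(\rho,g'(\rho))$. The set $L$ is small and meets every club of $\nu$. Each $\rho\in L$ satisfies \eqref{H}, and \eqref{E:kappa} holds for $\rho$ in place of $\nu$.

To prove (i), use Lemma~\ref{L:stab} at each $\rho\in L$ to choose $a_\rho\in U^\rho$ such that the tests of height less than $\rho$ in $B[a_\rho]$ approach $U^\rho$. By Corollary~\ref{C:tight}, there is $Z\in K$ such that $a_\rho=(Z)_{e_\rho}\cap\rho$ with $e_\rho<\rho$, for all large $\rho\in L$. Put $z=\{e:(Z)_e\in U_\xi\}$ and $A=\Delta(Z,z)\cap\nu\in U_\xi$. For large $\rho\in L$ we have $A\cap\rho\in U^\rho$. Hence $e_\rho\in z$ by \eqref{E:delta}, and $A\cap(e_\rho,\rho)\subseteq a_\rho$. Now let $A'\in U_\xi$. If the heights in $B[A]\setminus B[A']$ were cofinal in $\nu$, they would be cofinal in arbitrarily large $\rho\in L$. For large $\rho$ we have $A'\cap\rho\in U^\rho$, so this contradicts the choice of $a_\rho$.

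To prove (ii), take $\xi=\lambda$. By Lemmas \ref{L:raise} and~\ref{L:down}, we may shrink $L$ to a tail on which $o(\rho)<g'(\rho)+\tau$. Case~1 then applies to $U^\rho$. It gives a set $B_\rho$ of at most $\kappa$ tests that approaches $U^\rho$, and whose heights form a maximal generating sequence for $U^\rho$. Let $B$ consist of the tests in the sets $B_\rho$ and the tests $u(\alpha,g(\alpha))$ for $\alpha\in c$. Choose $A\in U_\lambda$ by (i), and put $C=\hgt[B[A]]$. This is a generating sequence for $U_\lambda$ that almost contains $c$. For large $\rho\in L$, it contains a tail of $\hgt[B_\rho]$, since $A\cap\rho\in U^\rho$.

If $C$ is not maximal, some $(c_1,g_1)$ generates $U_\lambda$, with $c_1$ small and disjoint from $C\cup c$. Apply Lemma~\ref{L:reflect} to $(c\cup c_1,g\cup g_1)$. For all large $\rho\in L$ that are limit points of $c_1$, the pair $(c_1\cap\rho,g_1)$ generates $U^\rho$. So a tail of $c_1\cap\rho$ is contained in $\hgt[B_\rho]$, and a further tail in $C$. This is a contradiction.
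\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:succ}]
Theorem~\ref{T:main} with $\tau=1$ gives a pair $(C,g)$ generating $U_\lambda$ such that $C$ is maximal and has order type $\omega$. In particular, $\cf(\nu)=\omega$. If $g(\alpha)<o(\alpha)$ for infinitely many $\alpha\in C$, then $U_{\lambda+1}$ would have a generating sequence by Lemma~\ref{L:raise}. So $g(\alpha)=o(\alpha)$ for almost all $\alpha\in C$, and $C$ is a Prikry sequence. Every Prikry sequence is a generating sequence, so $C$ is a maximal one.
\end{proof}

Lemmas \ref{L:pseudo} and~\ref{L:zero} show that $\beta>0$ whenever $\cf(\nu)^+<|\nu|$. If $o(\nu)=1$, then $\cf(\nu)=\omega$ by \cite{MS2}, and so $\beta=1$, as promised in the introduction.

\begin{proof}[Proof of Corollary~\ref{C:card}]
We have just seen that $\beta>0$. Apply Theorem~\ref{T:main} with $\lambda=0$ and $\tau=o(\nu)$, obtaining $C$. This also gives maximal Prikry sets for the measures $U_\xi$ with $\xi<\beta$. For $\xi\geq\beta$, all Prikry sets are bounded by Lemma~\ref{L:down}, so the empty set is maximal. The set $C$ is almost contained in every club from $K$. If $D$ has the same property and $D\setminus C$ is cofinal, then a small cofinal subset of $D\setminus C$ generates $U_0$ by Lemma~\ref{L:zero}. This contradicts the maximality of $C$.
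\end{proof}

\section{Optimality examples}\label{S:ex}

\subsection{Failure of maximality}
We add indiscernibles for $U_0$ in bounded pieces that cannot be put together. Systems of indiscernibles without a uniform version already occur in Mitchell's theory; see \cite{M2}.

For a forcing with a direct extension order $\leq^*$, the \emph{Prikry property} says that every statement is decided by a direct extension of any given condition. A \emph{Magidor iteration} of such forcings has full support. In it, $q\leq p$ means that each $q\res i$ forces $q(i)\leq p(i)$, and that $q\res i$ forces $q(i)\leq^*p(i)$ for all but finitely many $i$. We write $q\leq^*p$ if there are no exceptions. A Magidor iteration of forcings with the Prikry property has the Prikry property \cite[Section~6.1]{G3}.

The conditions of \emph{one-point Prikry forcing} for a normal measure $u$ on $\alpha$ are the sets in $u$ and the points of $\alpha$. A set is extended directly by its subsets in $u$, and non-directly by its elements. This forcing has the Prikry property, and its direct extension order is $\alpha$-closed.

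\begin{proof}[Proof of Theorem~\ref{T:sharp}]
First use Magidor--Radin forcing \cite[Section~5]{G3} with the coherent sequence of measures $U(\alpha,r)$ for $r\geq1$. Let $M$ be the extension and $R$ the generic club. Cardinals are preserved, $\nu$ is a strong limit of cofinality $\omega$ in $M$, and $R$ has order type $\nu$. Also, $R\subseteq^*A$ for every $A\in\bigcap_{1\leq r<\nu}U_r$, and we may assume that $0<o(\alpha)<\alpha$ for $\alpha\in R$. If $\alpha$ is a successor point of $R$, then the subsets of $\alpha$ in $M$ are added by a forcing of size less than $\alpha$. So $U(\alpha,0)$ generates a normal measure $u_\alpha$ in $M$. By \eqref{E:coh},
\begin{equation}\label{E:conv}
\text{if $A\in U_0$, then $A\cap\alpha\in u_\alpha$ for all large successor points $\alpha$ of $R$.}
\end{equation}

In $M$, choose regular cardinals $\kappa_n>\omega_2$ cofinal in $\nu$ as follows. Given $\kappa_n$, let $\langle\alpha^n_i:i<\kappa_n\rangle$ list the first $\kappa_n$ successor points of $R$ above $\kappa_n$. Let $d_n$ be their supremum, and take $\kappa_{n+1}>2^{d_n}$. Then $d_n\in R$ is a singular strong limit cardinal that is regular in $K$, and $o(d_n)<d_n$. By Corollary~\ref{C:card} in $M$, there is $C_n\subseteq d_n$ with $|C_n|<d_n$ and with the following property. If $Y\in M$ is a subset of $d_n$ that is almost contained in every club of $d_n$ from $K$, then $Y\setminus C_n$ is bounded in $d_n$.

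Over $M$, we define a Magidor iteration $\mathbb R$ of forcings $\mathbb Q_n$ for $n<\omega$. Its initial part $\mathbb R_n$ will have size less than $\kappa_n$. Work in the extension by $\mathbb R_n$. For $i<\kappa_n$, let $\mathbb P_i$ be the Magidor iteration of the one-point Prikry forcings for the measures generated by $u_{\alpha^n_l}$, for $l<i$. This makes sense because $|\mathbb P_l|<\alpha^n_l$. Put $\mathbb Q_n=\bigcup_{i<\kappa_n}\mathbb P_i$. If $p$ has length $i$, then $q\leq p$ means that $q$ has length at least $i$ and $q\res i\leq p$. The order $\leq^*$ is defined in the same way, and it is $\kappa_n$-closed. Since $d_n$ is a strong limit of cofinality $\kappa_n$, we may take $|\mathbb R_{n+1}|\leq d_n$.

\begin{claim}\label{c:decide}
If $\dot\gamma$ is a $\mathbb Q_n$-name for an ordinal below $\kappa_n$, then every $p\in\mathbb Q_n$ has a direct extension deciding $\dot\gamma$. In particular, $\mathbb Q_n$ has the Prikry property.
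\end{claim}

\begin{proof}
Let $p$ have length $i$. Choose conditions $q_t\leq p$ such that $q_t$ has length $j_t$, $q_t$ forces $\dot\gamma=\gamma_t$, and the restrictions $q_t\res i$ form a maximal antichain below $p$ in $\mathbb P_i$. This antichain defines a $\mathbb P_i$-name for a pair $(j_t,\gamma_t)\in\kappa_n\times\kappa_n$. The forcing $\mathbb P_i$ has the Prikry property and a $\kappa_n^+$-closed direct extension order. So some $p'\leq^*p$ in $\mathbb P_i$ decides this pair to be $(j,\gamma)$.

Extend $p'$ to a condition $q$ of length $j$ by mixing the names $q_t(l)$, for $i\leq l<j$, along the antichain. Then $q\leq^*p$. Every extension of $q$ is compatible with some $q_t$ for which $\gamma_t=\gamma$, as we see by strengthening its first $i$ coordinates. Hence $q$ forces $\dot\gamma=\gamma$.
\end{proof}

It follows that the part of $\mathbb R$ after $\mathbb R_{n+1}$ has the Prikry property, and its direct extension order is $\kappa_{n+1}$-closed. So it adds no bounded subsets of $\kappa_{n+1}$. Let $G$ be $\mathbb R$-generic over $M$, and let $G_n$ be its restriction to $\mathbb R_n$. Then $\nu$ is a strong limit cardinal in $M[G]$. Fix $C\subseteq\nu$ in $M[G]$ that is almost contained in every club of $\nu$ from $K$. It suffices to find a Prikry sequence for $U_0$ that is almost disjoint from $C$.

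\begin{claim}\label{c:trace}
For all large $n$, the set $(C\cap d_n)\setminus C_n$ is bounded in $d_n$.
\end{claim}

\begin{proof}
We first show that, for large $n$, the set $C\cap d_n$ is almost contained in every club of $d_n$ from $K$. Otherwise choose counterexamples $y_n$ for infinitely many $n$. Corollary~\ref{C:tight} in $M[G]$ gives $Z\in K$ such that $y_n=(Z)_{e_n}\cap d_n$ with $e_n<d_n$, for all large such $n$. There is a club $D\subseteq\nu$ in $K$ such that, for $e<\alpha\in D$, the following hold. If $(Z)_e$ is a club of $\nu$, then $\alpha\in(Z)_e$. If it is not, then $(Z)_e\cap\alpha$ is not a club of $\alpha$. For large $n$ we have $d_n\in D$, so $(Z)_{e_n}$ is a club and $D\cap(e_n,d_n)\subseteq y_n$. This contradicts $C\subseteq^*D$.

Fix a large $n$, and an $\mathbb R_{n+1}$-name $\dot Y$ for $C\cap d_n$. In $K$, let $\langle D_\zeta:\zeta<d_n^+\rangle$ be a sequence of clubs of $d_n$ that decreases and generates the club filter, both modulo bounded sets. For each $\zeta$ there are $p\in G_{n+1}$ and $\delta<d_n$ such that $p$ forces $\dot Y\setminus\delta\subseteq D_\zeta$. Since $|\mathbb R_{n+1}|\leq d_n$, one pair $(p,\delta)$ works for unboundedly many $\zeta$. The intersection of all $D_\zeta$ for which it works belongs to $M$. This intersection contains $C\cap[\delta,d_n)$, and it is almost contained in every club of $d_n$ from $K$. So it is contained in $C_n$ apart from a bounded set.
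\end{proof}

By Claim~\ref{c:trace}, there is $\langle\gamma_n:n<\omega\rangle\in\prod_n\kappa_n$ in $M[G]$ such that $C\cap[\alpha^n_{\gamma_n},d_n)\subseteq C_n$ for all large $n$. Fix names $\dot\gamma_n$ for these ordinals, and let $p\in\mathbb R$ be any condition.

For each $n$, a direct extension of the coordinates above $n$ reduces $\dot\gamma_n$ to an $\mathbb R_{n+1}$-name. By Claim~\ref{c:decide}, a direct extension at coordinate $n$ then reduces it to an $\mathbb R_n$-name. Doing this for each $n$ in turn and taking a lower bound, we obtain $p'\leq^*p$ that reduces every $\dot\gamma_n$ in this way. Since $|\mathbb R_n|<\kappa_n$, there is $i_n<\kappa_n$ such that $p'$ forces both $\dot\gamma_n$ and the length of $p'(n)$ to be less than $i_n$. We may also require $|C_n|<\alpha^n_{i_n}$. Lengthen each $p'(n)$ so that its coordinate $i_n+1$ is the measure one set
\[
[\alpha^n_{i_n},\alpha^n_{i_n+1})\setminus C_n,
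\]
and call the result $q$. Then $q\leq^*p$, so by density we may assume that $q\in G$.

Let $x_n$ be the point chosen by $G$ at coordinate $i_n+1$ of $\mathbb Q_n$. Then $x_n\notin C$ for all large $n$. Let $A\in U_0$ and $r\leq q$. For all but finitely many $n$, the condition $r\res n$ forces $r(n)\leq^*q(n)$, so coordinate $i_n+1$ of $r(n)$ is still a measure one set. By \eqref{E:conv}, we can intersect almost all of these sets with $A$ and obtain a direct extension of $r$. Hence $x_n\in A$ for all large $n$, by genericity. So $\{x_n:n<\omega\}$ is a Prikry sequence for $U_0$ that is almost disjoint from $C$.
\end{proof}

\subsection{Failure of covering}
We use the following theorem of Gitik \cite{G1}. Assume GCH, let $\cf(\nu)=\omega$, and suppose that for each $n<\omega$ there are unboundedly many $\alpha<\nu$ of Mitchell order at least $\alpha^{+n}$, computed for extenders. Then $2^\nu=\nu^{++}$ in a cardinal-preserving extension in which GCH holds below $\nu$.

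\begin{proof}[Proof of Theorem~\ref{T:cover}]
Start in the minimal extender model $M$ with a measurable cardinal $\nu$ that is a limit of cardinals $\alpha$ that are $(\alpha+\omega)$-strong. This model is its own core model, satisfies GCH, and has no inner model with a Woodin cardinal. The last extender on its sequence is the order zero measure on $\nu$. So $o(\nu)=1$, and $M=L[E]$ for some $E\subseteq\nu^+$.

Prikry forcing at $\nu$ preserves cardinals and GCH, and it does not change $V_\nu$. The hypothesis of Gitik's theorem therefore holds in the Prikry extension. Let $V$ be the further extension given by that theorem. Then $K=M$, and $\nu$ is a strong limit cardinal of cofinality $\omega$ with $\nu^{\aleph_0}=2^\nu=\nu^{++}$.

Let $C\subseteq\nu$. The model $K[C]=L[E,C]$ is constructed from a subset of $\nu^+$, so by condensation it contains only $\nu^+$ subsets of $\nu$. A set of size less than $\nu$ has fewer than $\nu$ countable subsets. So at most $\nu^+$ of the $\nu^{++}$ countable subsets of $\nu$ are covered by sets of size less than $\nu$ in $K[C]$.
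\end{proof}

Theorems \ref{T:main} and~\ref{T:sharp} give the exact bound on $\tau$ when $\nu$ is a cardinal. When $\nu$ is collapsed, we have not shown that the bound $\tau<|\nu|$ is optimal, and one case below it remains open. Does Theorem~\ref{T:main} hold if $|\nu|=|\tau|^+$ and $|\tau|$ is a singular cardinal of countable cofinality?

\begin{thebibliography}{99}

\bibitem{DJ} A.~J. Dodd and R.~B. Jensen, \emph{The covering lemma for $L[U]$}, Ann. Math. Logic 22 (1982), 127--135.

\bibitem{DS} M.~D\v zamonja and S.~Shelah, \emph{On squares, outside guessing of clubs and $I_{<f}[\lambda]$}, Fund. Math. 148 (1995), 165--198.

\bibitem{F} G.~Fuchs, \emph{On sequences generic in the sense of Magidor}, J. Symb. Log. 79 (2014), 1286--1314.

\bibitem{G1} M.~Gitik, \emph{Blowing up the power of a singular cardinal}, Ann. Pure Appl. Logic 80 (1996), 17--33.

\bibitem{G2} M.~Gitik, \emph{Some results on the nonstationary ideal II}, Israel J. Math. 99 (1997), 175--188.

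\bibitem{G3} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{JS} R.~Jensen and J.~Steel, \emph{$K$ without the measurable}, J. Symb. Log. 78 (2013), 708--734.

\bibitem{MaS} M.~Magidor and D.~Sinapova, \emph{Singular cardinals and square properties}, Proc. Amer. Math. Soc. 145 (2017), 4971--4980.

\bibitem{M1} W.~J. Mitchell, \emph{Definable singularity}, Trans. Amer. Math. Soc. 327 (1991), 407--426.

\bibitem{M2} W.~J. Mitchell, \emph{The covering lemma}, Handbook of Set Theory, Springer, 2010, 1497--1594.

\bibitem{MS1} W.~J. Mitchell and E.~Schimmerling, \emph{Weak covering without countable closure}, Math. Res. Lett. 2 (1995), 595--609.

\bibitem{MS2} W.~J. Mitchell and E.~Schimmerling, \emph{Covering at limit cardinals of $K$}, J. Math. Log. 24 (2024).

\bibitem{MSt} W.~J. Mitchell and J.~R. Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

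\bibitem{SS} E.~Schimmerling and J.~R. Steel, \emph{The maximality of the core model}, Trans. Amer. Math. Soc. 351 (1999), 3119--3141.

\bibitem{SZ} E.~Schimmerling and J.~Zhang, \emph{Maximal Prikry sequences}, arXiv:2601.22643, 2026.

\bibitem{St} J.~R. Steel, \emph{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\end{thebibliography}

\end{document}
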